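\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\title{COMPACTNESS OF COMPLETE SUBMANIFOLDS WITH PINCHED RICCI CURVATURE IN SPACE FORMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete submanifold of dimension $n\geq3$ and arbitrary codimension in the simply connected space form $F^{n+p}(c)$, and let $H$ be its mean curvature function. We show that if $\Ric_M\geq\eps(c+H^2)$ for some $\eps\in(0,1]$, then $M$ is compact, an affine subspace, or a horosphere. This extends Hamilton's theorem on pinched convex hypersurfaces to every codimension, with no hypothesis on sectional curvature, volume growth or boundedness of curvature. The constant may be replaced by a nonincreasing function $\eps(r)$ of the distance with $\int^\infty\eps(t)\,dt/t=\infty$, and this condition is sharp. For surfaces in hyperbolic space the statement is false.
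\end{abstract}

\section{Introduction}

The theorem of Bonnet and Myers deduces compactness from a uniform positive lower bound for the curvature. In 1994, Hamilton \cite{Ham} found that a scale invariant pinching condition can do the same.

\head{Theorem A.} \emph{Let $M$ be a smooth, complete, strictly convex hypersurface bounding a region in $\mathbb R^{n+1}$, $n\geq2$. If its second fundamental form satisfies $h\geq\eps(\mathrm{tr}\,h)g$ for some $\eps>0$, then $M$ is compact.}\medskip

Its intrinsic counterpart, known as Hamilton's pinching conjecture, says that a complete three-manifold with $\Ric\geq\eps R\geq0$ is compact or flat. Here $R$ is the scalar curvature. The conjecture was proved through the work of Chen--Zhu \cite{CZ}, Lott \cite{Lott}, Deruelle--Schulze--Simon \cite{DSS} and Lee--Topping \cite{LT}. In higher dimensions, compactness was obtained under stronger pinching by Ni--Wu \cite{NW} and Brendle--Schoen \cite{BS}. Ma--Cheng \cite{MC} treated locally conformally flat manifolds by the Yamabe flow. Recently Deruelle, Lee, Schulze, Simon and Topping \cite{DLSST} proved the following.

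\head{Theorem B.} \emph{Let $M$ be a complete manifold of dimension $n\geq3$ with $R\geq0$. Suppose that, for some $\eps>0$, the tensor $\mathrm{Rm}-\eps R\,\mathcal I$ lies in the closed PIC1 cone, where $\mathcal I$ is the curvature tensor of the unit sphere. Then $M$ is flat or compact.}\medskip

Now let $M^n$ be a submanifold of the simply connected space form $F^{n+p}(c)$, and let $H$ be the length of its normalized mean curvature vector. The natural Ricci pinching condition is
\begin{equation}\label{const}
\Ric_M\geq\eps(c+H^2).
\end{equation}
For convex Euclidean hypersurfaces it is equivalent, up to the value of $\eps$, to the pinching in Theorem A. For $\eps=n-2$, compact submanifolds satisfying (\ref{const}) were classified by Ejiri \cite{Ej} in the minimal case and by Xu--Gu \cite{XG} when the mean curvature vector is parallel. For general $H$ and $c\geq0$, their topology was studied by Dajczer--Vlachos \cite{DV} and Ge--Tao--Zhou \cite{GTZ}.

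When $c\leq0$, the function $c+H^2$ may tend to zero, so Myers' theorem does not apply. Neither does Theorem B, because (\ref{const}) does not imply PIC1 pinching, or even nonnegative sectional curvature. For example, (\ref{const}) holds on $S^m\times S^m\subset\mathbb R^{2m+2}$ for $m\geq2$. It also holds on Cartan's minimal hypersurfaces of dimensions $6$, $12$ and $24$, regarded as Euclidean submanifolds, and these have planes of curvature $-2$. The results above thus leave open the following higher codimensional form of Hamilton's problem.

\head{Problem A.} \emph{Is a complete nonflat submanifold satisfying (\ref{const}), with $\eps>0$ arbitrarily small, necessarily compact?}

\head{Problem B.} \emph{If so, how fast may $\eps$ decay at infinity?}\medskip

We solve both problems in all dimensions $n\geq3$. Manifolds are connected, submanifolds are immersed, and $r$ is the intrinsic distance from a fixed point $o\in M$.

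\head{Main Theorem.} \emph{Let $n\geq3$, and let $\eps:[0,\infty)\to(0,1]$ be a nonincreasing function such that
\begin{equation}\label{dini}
\int_1^\infty\frac{\eps(t)}{t}\,dt=\infty.
\end{equation}
Let $M$ be an $n$-dimensional complete submanifold of $F^{n+p}(c)$ with
\begin{equation}\label{pinch}
\Ric_M\geq\eps(r)(c+H^2).
\end{equation}
Then either $M$ is compact, or $c=0$ and $M$ is an affine subspace, or $c<0$ and $M$ is a horosphere of a totally geodesic $F^{n+1}(c)$.}

\emph{If the integral in (\ref{dini}) converges, then some complete, noncompact, strictly convex hypersurface of $\mathbb R^{n+1}$ satisfies (\ref{pinch}).}\medskip

The starting point is an idea of Xu and Gu \cite[(9)--(11)]{XG}. Through the Gauss equation, a lower Ricci bound controls the square of the trace-free second fundamental form by $c+H^2$. It also gives a one-sided bound for the \emph{linear} quantities $(n-2)H(\lambda_i-H)$, where the $\lambda_i$ are the principal curvatures in the mean curvature direction. Xu and Gu used this to absorb the cubic term of a Simons formula. Here it shows that the ambient curvature $\kappa$ of any geodesic of $M$ satisfies $c+\kappa^2\leq C(n)(c+H^2)$. For $c<0$ the bound on the linear term is essential, and the theorem fails when its coefficient $n-2$ vanishes.

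If $M$ is noncompact, Bochner's formula produces large scales at which $c+H^2$ is negligible outside a set of small capacity. At those scales most geodesics are hardly longer than their chords. A comparison of Green's functions then shows that the asymptotic volume ratio is one. No geometric flow is used. For an earlier use of potential theory in the three-dimensional pinching problem, under a volume growth assumption, see \cite{BMOP}.

\section{Notation and lemmas}

Throughout, $n\geq3$, and $C$ denotes positive constants depending only on $n$ unless stated otherwise. We write $d$ for the intrinsic distance, $B_t=\{r<t\}$, and $\omega_n$ for the volume of the Euclidean unit ball.

The classical light cone model lets us treat all space forms together. Let $\mathcal C$ be the future light cone of Minkowski space $\mathbb R^{m+1,1}$, and let $Y:(M^n,g)\to\mathcal C$ be an isometric immersion. We can write
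$$Y=\lambda(1,\varphi),\qquad \varphi:M\to S^m,\qquad g=\lambda^2\varphi^*g_{S^m}.$$
Thus giving $Y$ is the same as giving a conformal immersion $\varphi$ of $(M,g)$ into the unit sphere. Let $A$ be the second fundamental form of $Y$ in $\mathbb R^{m+1,1}$, and put
$$\zeta=\frac1n\mathrm{tr}A,\qquad \mathring A=A-g\,\zeta,\qquad Q=\la\zeta,\zeta\ra,\qquad \Phi=\sum_{i,j}\la\mathring A_{ij},\mathring A_{ij}\ra,$$
where indices refer to an orthonormal tangent frame $\{e_i\}$.

Differentiating $\la Y,Y\ra=0$ shows that $Y$ is normal, that $\la\zeta,Y\ra=-1$, and that $\la\mathring A_{ij},Y\ra=0$. The Lorentz product is positive semidefinite on $Y^\perp$, so each term of $\Phi$ is nonnegative. The Gauss equation gives
\begin{align}
\Ric(e_i,e_i)&=(n-1)Q+(n-2)\la\mathring A_{ii},\zeta\ra-\sum_j\la\mathring A_{ij},\mathring A_{ij}\ra,\label{gauss}\\
R&=n(n-1)Q-\Phi.\label{scal}
\end{align}
The normal vectors orthogonal to $Y$ are spanned by $Y$ and the vectors $(0,\nu)$, where $\nu$ is normal to $\varphi$ in $S^m$. If $h_\varphi$ is the second fundamental form of $\varphi$, then $\la A,(0,\nu)\ra=\lambda\la h_\varphi,\nu\ra$. Hence
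\begin{equation}\label{phi}
\Phi=\lambda^{-2}|\mathring h_\varphi|^2,
\end{equation}
where the norm is taken in $\varphi^*g_{S^m}$.

If $M$ is a submanifold of $F^{n+p}(c)$, we obtain $\varphi$ by composing with a conformal embedding $F^{n+p}(c)\to S^{n+p}$. The tensor $|\mathring h|^2g$ is conformally invariant, so $\Phi=|\mathring h|^2$. Comparing (\ref{scal}) with $R=n(n-1)(c+H^2)-|\mathring h|^2$, we find that in this case
\begin{equation}\label{Q}
Q=c+H^2.
\end{equation}

The first lemma applies the inequalities of Xu and Gu in this setting.

\head{Lemma 1.} \emph{If $\Ric\geq0$, then $Q\geq0$, and every unit tangent vector $e$ satisfies
$$\la A(e,e),A(e,e)\ra\leq4\Lambda Q,\qquad\text{where}\quad 4\Lambda=1+\frac{2(n-1)^2}{n-2}+n(n-1).$$}
\head{Proof.} By (\ref{scal}), $0\leq\Phi\leq n(n-1)Q$. Take $e_1=e$. By (\ref{gauss}),
$$\la\mathring A_{ii},\zeta\ra\geq-\frac{n-1}{n-2}Q\qquad\text{for all }i.$$
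These $n$ numbers have sum zero, so $\la\mathring A_{11},\zeta\ra\leq\frac{(n-1)^2}{n-2}Q$. Insert both bounds in
$\la A_{11},A_{11}\ra=Q+2\la\mathring A_{11},\zeta\ra+\la\mathring A_{11},\mathring A_{11}\ra$. \qed\medskip

Define the \emph{chord} $\ell(x,y)\geq0$ by
$$\ell(x,y)^2=\la Y(x)-Y(y),Y(x)-Y(y)\ra=-2\la Y(x),Y(y)\ra.$$
Then $\ell(x,y)/d(x,y)\to1$ as $y\to x$. We also set
$$a=\frac{n(n-2)}4,\qquad L=-\Delta+aQ,\qquad E(f)=\int_M\big(|\nabla f|^2+aQf^2\big).$$
For a relatively compact domain $\Omega$ in a noncompact $M$, let $G$ and $G_L$ be the Dirichlet Green's functions of $-\Delta$ and $L$. If $\partial\Omega$ is not smooth, they are defined by exhaustion. When $Q\geq0$ we have $0\leq G_L\leq G$.

Part (i) of the next lemma is in the spirit of the comparison theorems of Cheng--Li--Yau \cite{CLY} for minimal submanifolds. Part (ii) is a Schur type estimate, related to the Sturm comparison argument of Chuaqui--Gevirtz \cite{CG}.

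\head{Lemma 2.} \emph{Suppose that $\Ric\geq0$.}

(i) \emph{With $b_n=n(n-2)\omega_n$, we have $G_L(x,y)\leq b_n^{-1}\ell(x,y)^{2-n}$.}

(ii) \emph{Let $\gamma$ be a geodesic of length $l$ from $x$ to $y$. If $\Lambda l\int_\gamma Q<1$, then}
$$\ell(x,y)\geq\Big(1-\Lambda l\int_\gamma Q\Big)l.$$
\head{Proof.} Put $P=Y(x)$ and $\sigma=\ell(x,\cdot)^2=-2\la Y,P\ra$. Then $\nabla\sigma=-2P^\top$ and $\Delta\sigma=-2n\la\zeta,P\ra$. Since $P$ is null, $4\la P^\perp,P^\perp\ra=-|\nabla\sigma|^2$. The vector $Z=2P^\perp-\sigma\zeta$ is orthogonal to $Y$. Therefore
\begin{equation}\label{chord}
0\leq\la Z,Z\ra=\frac2n\sigma\Delta\sigma-|\nabla\sigma|^2+Q\sigma^2.
\end{equation}
This computation is valid in every dimension, including dimension one.

(i) By (\ref{chord}), $v=\sigma^{-(n-2)/2}$ satisfies $Lv\geq0$ where $\sigma>0$. We may assume that $\partial\Omega$ is smooth. For $\eta>0$, the function
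$$f=(1+\eta)b_n^{-1}v-G_L(x,\cdot)$$
is positive on $\partial\Omega$. It tends to $+\infty$ at $x$ and at every other zero of $\sigma$. On the open set $\{f<0\}$ we have $\Delta f\leq aQf\leq0$, and $f$ vanishes on the boundary of this set. By the maximum principle the set is empty. Let $\eta\to0$.

(ii) Parametrize $\gamma$ by arclength and write $\ell(s)=\ell(x,\gamma(s))$. The curve $Y\circ\gamma$ has curvature vector $A(\gamma',\gamma')$. Applying (\ref{chord}) to this curve and using Lemma 1, we get
$$\ell''\geq-\tfrac14\la A(\gamma',\gamma'),A(\gamma',\gamma')\ra\,\ell\geq-\Lambda Q\ell$$
wherever $\ell>0$. Also $\ell(0)=0$ and $\ell'(0)=1$.

Let $z''=-\Lambda Qz$ with the same initial values. As long as $z$ is positive, it is concave, so $z(s)\leq s$ and $z'\geq1-\Lambda l\int_\gamma Q>0$. Hence these inequalities hold on all of $(0,l]$. As long as $\ell$ is positive, $(\ell'z-\ell z')'\geq0$, so $\ell/z$ is nondecreasing and $\ell\geq z$. Thus $\ell$ does not vanish on $(0,l]$, and $\ell(l)\geq z(l)$. \qed

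\head{Lemma 3.} \emph{Every compactly supported Lipschitz function $f$ on $M$ satisfies}
$$\Big(\int_M|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}\leq C\,E(f).$$
\head{Proof.} By (\ref{scal}), $aQ=\frac{n-2}{4(n-1)}(R+\Phi)$. By (\ref{phi}) and the covariance of the conformal Laplacian, neither side changes if $(g,f)$ is replaced by $(\varphi^*g_{S^m},\lambda^{(n-2)/2}f)$. So we may assume $\lambda=1$. Then $\sqrt Q$ is the mean curvature of $\varphi$ as an immersion into $\mathbb R^{m+1}$. The Michael--Simon inequality \cite{MS} states that
$$\|F\|_{L^{n/(n-1)}}\leq C\int_M\big(|\nabla F|+\sqrt Q\,F\big)$$
for compactly supported $F\geq0$. Take $F=|f|^{2(n-1)/(n-2)}$ and apply the Cauchy--Schwarz inequality. \qed\medskip

From now on in this section, $M$ is complete and noncompact with $\Ric\geq0$. Besides the Laplacian and volume comparison theorems, we use four standard facts.

\begin{itemize}
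\item[(F1)] \cite[Theorem 6.33]{CC} There is a smooth $\eta:M\to[0,1]$, equal to $1$ on $B_1$ and supported in $B_2$, with $|\Delta\eta|\leq C$.
\item[(F2)] \cite[Theorem 2.11]{CC} Let $\gamma_{xy}$ be the minimizing geodesic from $x$ to $y$, which is unique for almost every pair. For Borel functions $F\geq0$,
$$\int_{B_{1/2}}\int_{B_{1/2}}\Big(\int_{\gamma_{xy}}F\Big)dx\,dy\leq C\,\Vol(B_{1/2})\int_{B_1}F.$$
\item[(F3)] \cite{SC} For $f\in H_0^1(B_4)$,
$$\|f\|_{L^{2n/(n-2)}}^2\leq C\,\Vol(B_4)^{-2/n}\int_{B_4}(|\nabla f|^2+f^2).$$
\item[(F4)] \cite{LY} If $\Vol(B_t)\geq\theta_0\,\omega_nt^n$ for all $t$, where $\theta_0>0$, then the minimal positive Green's function of $M$ is at most $C(n,\theta_0)\,d(x,y)^{2-n}$.
\end{itemize}
Put
$$\theta(t)=\frac{\Vol(B_t)}{\omega_nt^n},\qquad \delta(t)=1-\frac{\theta(8t)}{\theta(4t)}.$$
The function $\theta\leq1$ is nonincreasing, and $0\leq\delta<1$. The next lemma follows the Cheeger--Colding approximation of the squared distance \cite{CC}. To reach the sharp condition (\ref{dini}) we need an error that is linear in $\delta$, so we give the proof.

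\head{Lemma 4.} \emph{Write $V=\Vol(B_1)$, $\delta=\delta(1)$ and $\rho=r^2/2$. There is a smooth function $u$ on $B_4$ with $\Delta u=n$ and}
$$\int_{B_1}\Big(|\nabla u-\nabla\rho|^2+|\nabla^2u-g|^2+\Ric(\nabla u,\nabla u)\Big)\leq C\delta V.$$
\head{Proof.} By Laplacian comparison, $\mu=n-\Delta\rho$ is a nonnegative Radon measure. For compactly supported Lipschitz $f$,
$$\int f\,d\mu=\int\big(nf+\la\nabla f,\nabla\rho\ra\big).$$
With $f=(\max\{r,4\}^{-n}-8^{-n})_+$, the right side equals $n\omega_n(\theta(4)-\theta(8))$. Hence
$$k:=\mu(B_4)/V\leq C\delta.$$

Let $u$ solve $\Delta u=n$ with $w=\rho-u\in H_0^1(B_4)$. Then $-\Delta w=\mu$, so $w\geq0$. By approximation,
\begin{equation}\label{test}
\int\la\nabla w,\nabla f\ra\leq tkV\qquad\text{if }f\in H_0^1(B_4),\ 0\leq f\leq t.
\end{equation}
Choose $q$ with $r(q)=5$. On $B_4$ we have $1<d(q,\cdot)<9$ and, weakly,
$$\Delta d(q,\cdot)^{1-n}\geq(n-1)d(q,\cdot)^{-n-1}.$$
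So a suitable multiple $b$ of $d(q,\cdot)^{1-n}$ satisfies $\Delta b\geq n$ and $|b|+|\nabla b|\leq C$ there. The maximum principle for $u-b$ gives $u\geq-C$, and therefore $w\leq C$. Taking $f=w$ in (\ref{test}), we obtain
\begin{equation}\label{L2}
\int_{B_4}|\nabla w|^2\leq CkV.
\end{equation}

Next we claim that
\begin{equation}\label{L1}
\int_{B_4}(w+|\nabla w|)\leq CkV.
\end{equation}
We may assume $k>0$. We use the truncation method for equations with measure data; compare \cite{BG}. For $f\in H_0^1(B_4)$ we have $n\int f^2\leq-2\int f\la\nabla f,\nabla b\ra$, so $\int f^2\leq C\int|\nabla f|^2$. Thus the term $f^2$ may be omitted in (F3). For $f=\min\{w,t\}$, (\ref{test}) and (F3) give
$$\int_{\{w<t\}}|\nabla w|^2\leq tkV,\qquad \Vol\{w\geq t\}\leq CV(k/t)^{\frac n{n-2}}.$$
Choosing $t=k(s/k)^{(n-2)/(n-1)}$, we deduce that
$$\Vol\{|\nabla w|>s\}\leq\frac{tkV}{s^2}+CV(k/t)^{\frac n{n-2}}\leq CV(k/s)^{\frac n{n-1}}.$$
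Both distribution functions are also bounded by $4^nV$. Integrating them proves (\ref{L1}).

Since $|\nabla\rho|^2=2\rho$ almost everywhere,
$$\tfrac12|\nabla u|^2-u=w-\la\nabla\rho,\nabla w\ra+\tfrac12|\nabla w|^2.$$
By (\ref{L2}) and (\ref{L1}), this function has $L^1(B_4)$ norm at most $C\delta V$. On the other hand, Bochner's formula gives
$$\Delta\big(\tfrac12|\nabla u|^2-u\big)=|\nabla^2u-g|^2+\Ric(\nabla u,\nabla u).$$
Multiply by the function $\eta$ of (F1) and integrate by parts twice. Together with (\ref{L2}), this proves the lemma. \qed

\section{Proof of Main Theorem}

We prove a more general statement, in which the immersion need only be conformal.

\head{Theorem 1.} \emph{Let $(M,g)$ be a complete noncompact manifold of dimension $n\geq3$. Let $\varphi:M\to S^m$, $m\geq n$, be a conformal immersion, and define $\Phi$ by (\ref{phi}). Let $\eps:[0,\infty)\to(0,1]$ be nonincreasing and satisfy (\ref{dini}). If
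$$\Ric\geq\eps(r)\,\frac{R+\Phi}{n(n-1)},$$
then $(M,g)$ is isometric to $\mathbb R^n$ and $\Phi\equiv0$.}

\head{Proof.} By (\ref{scal}), the hypothesis says that $\Ric\geq\eps(r)Q$. Taking the trace gives $n\eps(r)Q\leq R\leq n(n-1)Q$. Since $\eps\leq1<n-1$, we have $Q\geq0$ and $\Ric\geq0$.

Replacing $Y$ by $Y/t$ replaces $g$ by $t^{-2}g$ and $Q$ by $t^2Q$. So all the lemmas apply to the rescaled metrics. On the unit ball of $t^{-2}g$ we have $\Ric\geq\eps(t)Q$, and the function $u$ of Lemma 4 satisfies
\begin{equation}\label{Qu}
\int_{B_1}Q|\nabla u|^2\leq C\frac{\delta(t)}{\eps(t)}V,\qquad V=\omega_n\theta(t).
\end{equation}

\medskip\noindent\emph{Step 1. Volume growth and choice of scales.}
Work in the metric $t^{-2}g$. Let $\psi=(1-r)_+$ and $f=\psi|\nabla u|$. Lemma 4 and (\ref{Qu}) give
$$E(f)\leq CV\big(1+\delta(t)/\eps(t)\big).$$
Moreover,
$$C^{-1}V\leq n\int\psi^2=-2\int\psi\la\nabla\psi,\nabla u\ra\leq2V^{1/2}\|f\|_{L^2},$$
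so $\int f^2\geq C^{-1}V$. By H\"older's inequality and Lemma 3, $\int f^2\leq CV^{2/n}E(f)$. Consequently
\begin{equation}\label{growth}
\theta(t)^{2/n}\Big(1+\frac{\delta(t)}{\eps(t)}\Big)\geq C^{-1}\qquad\text{for all }t>0.
\end{equation}

We have $\theta(t)\leq4^n\theta(4t)$ and $1-(1-\delta)^{2/n}\geq2\delta/n$. Hence
$$\theta(t)^{2/n}\delta(t)\leq8n\big(\theta(4t)^{2/n}-\theta(8t)^{2/n}\big).$$
It follows that $\sum_{i\geq0}\theta(2^i)^{2/n}\delta(2^i)<\infty$, whereas $\sum_{i\geq0}\eps(2^i)=\infty$ by (\ref{dini}). Thus there are $t_j\to\infty$ with $\theta(t_j)^{2/n}\delta(t_j)/\eps(t_j)\to0$. Now (\ref{growth}) yields
\begin{equation}\label{scales}
\theta_\infty:=\lim_{t\to\infty}\theta(t)>0,\qquad \tau_j:=\frac{\delta(t_j)}{\eps(t_j)}+\frac1j\longrightarrow0.
\end{equation}

In Steps 2--4 all objects refer to the metric $t_j^{-2}g$, and $o(1)$ refers to $j\to\infty$. For each fixed $s>0$ we have $\Vol(B_s)\to\theta_\infty\omega_ns^n$. Our aim is to show that $\theta_\infty=1$.

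\medskip\noindent\emph{Step 2. Removing a set of small capacity.}
We construct Lipschitz functions $\chi=\chi_j:\overline{B}_1\to[0,1]$ such that
\begin{equation}\label{chi}
\int_{B_1}\big(1-\chi+|\nabla\chi|^2\big)+\int_{\{\chi>0\}}Q=o(1).
\end{equation}
Let $u$ be given by Lemma 4, and put $z=|\nabla u|-r$ and $\alpha=\tau_j^{1/8}$. Since $\delta(t_j)\leq\tau_j$, we have $\int_{B_1}z^2\leq C\tau_j$. The set $\{\nabla u=0\}$ has measure zero, because $\Delta u=n$. Almost everywhere,
$$|\nabla z|\leq|\nabla^2u-g|+\Big|\frac{\nabla u}{|\nabla u|}-\nabla r\Big|\leq|\nabla^2u-g|+\frac2r|\nabla u-\nabla\rho|.$$
So $\int_{B_1\setminus B_\alpha}|\nabla z|^2\leq C\tau_j\alpha^{-2}$. Define
$$\chi=\min\Big\{1,\Big(\frac r\alpha-1\Big)_+\Big\}\cdot\Big(1-\frac{2|z|}\alpha\Big)_+.$$
Where $\chi>0$ we have $r>\alpha$ and $|z|<\alpha/2$, so $|\nabla u|>\alpha/2$. Using (\ref{Qu}), we obtain
\begin{gather*}
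\int_{B_1}(1-\chi)\leq C\big(\alpha^n+\tau_j^{1/2}\alpha^{-1}\big),\qquad
\int_{B_1}|\nabla\chi|^2\leq C\big(\alpha^{n-2}+\tau_j\alpha^{-4}\big),\\
\int_{\{\chi>0\}}Q\leq C\tau_j\alpha^{-2}.
\end{gather*}
This proves (\ref{chi}).

\medskip\noindent\emph{Step 3. An upper bound for $G_L$.}
Let $G$ and $G_L$ be the Green's functions of $\Omega=B_1$. By (F4) and (\ref{scales}),
\begin{equation}\label{LY}
0\leq G_L\leq G\leq C(n,\theta_\infty)\,d^{2-n}.
\end{equation}
By volume comparison, for every $x$ and $\beta>0$,
\begin{equation}\label{near}
\int_{\{y:\,d(x,y)<\beta\}}d(x,y)^{2-n}dy\leq\tfrac12n\omega_n\beta^2.
\end{equation}

Apply (F2) to $F=\mathrm{Lip}\,\chi+Q\mathbf 1_{\{\chi>0\}}$. Here $\mathrm{Lip}\,\chi$ is the pointwise Lipschitz constant, which equals $|\nabla\chi|$ almost everywhere. By (\ref{chi}) and Chebyshev's inequality, there are numbers $\kappa_j\to0$ and sets $N_j\subset B_{1/2}\times B_{1/2}$ of measure $|N_j|=o(1)$ such that
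$$1-\chi(x)+\int_{\gamma_{xy}}F\leq\kappa_j\qquad\text{for }(x,y)\in(B_{1/2}\times B_{1/2})\setminus N_j.$$
For such a pair and large $j$, we have $\chi\geq1-\kappa_j>0$ along $\gamma_{xy}$, and hence $\int_{\gamma_{xy}}Q\leq\kappa_j$. The two parts of Lemma 2 now give
$$G_L(x,y)\leq b_n^{-1}(1-\Lambda\kappa_j)^{2-n}d(x,y)^{2-n}.$$
By (\ref{LY}) and (\ref{near}), the integral of $G_L$ over $N_j$ is at most $C(n,\theta_\infty)(\beta^2+\beta^{2-n}|N_j|)$ for every $\beta>0$. It therefore tends to zero. Thus
\begin{equation}\label{upper}
\int_{B_{1/2}}\int_{B_{1/2}}\big(G_L-b_n^{-1}d^{2-n}\big)_+=o(1).
\end{equation}

\medskip\noindent\emph{Step 4. The asymptotic volume ratio.}
Fix $s\in(0,1/2)$, and let $U(x)=\int_{B_s}G(x,y)\,dy$. Then $U\in H_0^1(B_1)$ and $-\Delta U=\mathbf 1_{B_s}$. By (\ref{LY}) and (\ref{near}), $U$ is bounded uniformly in $j$. Testing its equation with $\chi^2U$ gives
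$$E(\chi U)=\int_{B_s}\chi^2U+\int_{B_1}U^2\big(|\nabla\chi|^2+aQ\chi^2\big).$$
By the Dirichlet principle for $L$ and (\ref{chi}),
$$\int_{B_s}\int_{B_s}G_L\geq2\int_{B_s}\chi U-E(\chi U)=\int_{B_s}U-o(1)=\int_{B_s}\int_{B_s}G-o(1).$$
Since $G\geq G_L$, the $L^1(B_s\times B_s)$ norm of $G-G_L$ tends to zero. Fix $\beta>0$ with $\beta^2<s$. By (\ref{upper}),
\begin{equation}\label{compare}
\int_{B_{\beta^2}}U\leq b_n^{-1}\int_{B_{\beta^2}}\int_{B_s}d(x,y)^{2-n}\,dy\,dx+o(1).
\end{equation}

To estimate the left side, let
$$W(t)=\frac1n\int_t^1\min\{v,s\}^n\,v^{1-n}\,dv,\qquad W(0)=\frac{s^2}{2(n-2)}-\frac{s^n}{n(n-2)}.$$
This is the radial solution of $-\Delta W=\mathbf 1_{\{|x|<s\}}$ in the Euclidean unit ball with zero boundary values. Since $W'\leq0$, Laplacian comparison gives $-\Delta(W(r))\leq\mathbf 1_{B_s}$ weakly on $B_1$. Hence $U\geq W(r)$, and $U\geq W(\beta^2)$ on $B_{\beta^2}$.

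For the right side, let $x\in B_{\beta^2}$. If $d(x,y)\geq\beta$, then $r(y)\leq(1+\beta)d(x,y)$. Together with (\ref{near}), this gives
$$\int_{B_s}d(x,y)^{2-n}dy\leq\tfrac12n\omega_n\beta^2+(1+\beta)^{n-2}\int_{B_s}r^{2-n}.$$
By dominated convergence,
$$\int_{B_s}r^{2-n}=s^{2-n}\Vol(B_s)+(n-2)\int_0^sv^{1-n}\Vol(B_v)\,dv\longrightarrow\tfrac12n\omega_n\theta_\infty s^2.$$
Divide (\ref{compare}) by $\Vol(B_{\beta^2})$, which has a positive limit, and let $j\to\infty$. We get
$$W(\beta^2)\leq\frac{\beta^2+(1+\beta)^{n-2}\theta_\infty s^2}{2(n-2)}.$$
Letting $\beta\to0$ gives $\theta_\infty\geq1-\frac2ns^{n-2}$. Letting $s\to0$ gives $\theta_\infty=1$.

By the equality case of the Bishop--Gromov theorem, $M$ is isometric to $\mathbb R^n$. Then $0=\Ric\geq\eps(r)Q\geq0$, so $Q=0$, and $\Phi=0$ by (\ref{scal}). \qed

\head{Proof of Main Theorem.} Suppose that $M$ is noncompact. By (\ref{scal}) and (\ref{Q}), Theorem 1 applies. It shows that $M$ is totally umbilic and that $c+H^2\equiv0$. Being complete, $M$ is an affine subspace if $c=0$, and a horosphere of a totally geodesic $F^{n+1}(c)$ if $c<0$. The case $c>0$ cannot occur.

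Now suppose that the integral in (\ref{dini}) converges. Since $\eps$ is nonincreasing, there is a smooth function $e$ with $\eps\leq e\leq1$, $e=1$ on $[0,1]$, and $\int_1^\infty e(t)\,dt/t<\infty$. For small $\eta>0$, put
$$\vartheta(r)=\eta\exp\int_1^r\frac{e(t)}t\,dt,\qquad f(r)=\int_0^r\cos\vartheta,\qquad z(r)=\int_0^r\sin\vartheta.$$
Then $\vartheta=\eta r$ near $0$, and $\sup\vartheta\to0$ as $\eta\to0$. Rotating the curve $(f,z)$ about the $z$-axis gives a smooth complete noncompact hypersurface of $\mathbb R^{n+1}$, on which $r$ is the distance from the vertex. Its principal curvatures are $k_1=\vartheta'>0$ and $k_2=\sin\vartheta/f>0$, the latter with multiplicity $n-1$. For small $\eta$,
$$\frac{k_1}{k_2}=e\cdot\frac fr\cdot\frac{\vartheta}{\sin\vartheta}\in[0.9\,e,\,1.1\,e].$$
The Ricci eigenvalues $(n-1)k_1k_2$ and $k_1k_2+(n-2)k_2^2$ are therefore at least $1.8\,ek_2^2$, while $H^2\leq1.21\,k_2^2$. So (\ref{pinch}) holds. \qed\medskip

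The restriction $n\geq3$ cannot be dropped when $c<0$.

\head{Example.} Let $f(r)=\frac12(r+\arctan r)$, and define $t(r)$ by $t(0)=0$ and $t'=\sqrt{1+f^2-f'^2}/(1+f^2)$. In the hyperboloid model of $F^3(-1)$, the rotation surface
$$\big(\sqrt{1+f^2}\cosh t,\ \sqrt{1+f^2}\sinh t,\ f\cos\phi,\ f\sin\phi\big)$$
is smooth, complete and noncompact, with metric $dr^2+f^2d\phi^2$. Its Gauss curvature $K=-f''/f$ is positive everywhere, and $K\sim2r^{-4}$ at infinity. Put $T=(1-f'^2)/f^2$, so that $T\sim3r^{-2}$. The principal curvatures are $\sqrt{1+T}$ and $(1+K)/\sqrt{1+T}$. Hence
$$H^2-1=K+\frac{(K-T)^2}{4(1+T)}\leq CK.$$
Thus (\ref{const}) holds with a constant $\eps>0$, although the surface is neither compact nor flat.\medskip

Ge, Tao and Zhou \cite{GTZ} (see also \cite{DV}) proved that a compact Euclidean submanifold with $n\geq5$ and $\Ric_M\geq(n-2)H^2$ falls under one of the last two cases below. By the Main Theorem with $\eps\equiv1$, their result extends to complete submanifolds.

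\head{Corollary 1.} \emph{Let $M^n$, $n\geq5$, be a complete submanifold of $\mathbb R^{n+p}$ with $\Ric_M\geq(n-2)H^2$. Then $M$ is an affine subspace, or is homeomorphic to $S^n$, or $H$ is a positive constant and $M$ is isometric to $S^k\big(\frac1{\sqrt2H}\big)\times S^k\big(\frac1{\sqrt2H}\big)$ with $n=2k$.}\medskip

Theorem 1 also gives a version of the conformally flat pinching theorem (compare \cite{MC}) with decaying pinching and no curvature bound.

\head{Corollary 2.} \emph{Let $M^n$, $n\geq3$, be complete and locally conformally flat. Let $\eps:[0,\infty)\to(0,1]$ be nonincreasing and satisfy (\ref{dini}). If $\Ric\geq\eps(r)R/(n(n-1))$, then $M$ is compact or flat.}

\head{Proof.} The hypothesis passes to the universal cover, because the covering map does not increase distances and $\eps$ is nonincreasing. If the cover is noncompact, apply Theorem 1 to its developing map into $S^n$, for which $\Phi=0$. \qed\medskip

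By (\ref{scal}), Theorem 1 shows in every dimension $n\geq3$ that a complete manifold with $\Ric\geq\eps R\geq0$ is compact or flat, provided that it has a conformal immersion into a sphere with $\Phi$ bounded by a constant multiple of $R$. The immersion enters through Lemmas 2 and 3, and our argument does not decide the following purely intrinsic question.

\head{Problem C.} \emph{Let $M$ be a complete manifold of dimension $n\geq4$ with $\Ric\geq\eps|\mathrm{Rm}|$ for some $\eps>0$. Must $M$ be compact or flat?}

\end{document}
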